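\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{enumerate,hyperref,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\zet}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\complemented}{\stackrel{c}{\hookrightarrow}}

\begin{document}
\title[Lipschitz functions on lattices and Carnot groups]{Lipschitz functions on lattices and Carnot groups: a short proof of the isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

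\begin{abstract}
We give a short, self-contained proof of the theorem of Candido, C\'uth and Doucha that $\Lip_0(\zet^n)\simeq\Lip_0(\Rea^n)$ and, more generally, that $\Lip_0(\Gamma)\simeq\Lip_0(G)$ for a lattice $\Gamma$ in a Carnot group $G$. The proof needs no Whitney or Lee--Naor extension theorem, no Lipschitz spaces over balls or annuli, and no prior knowledge that either space is isomorphic to its $\ell_\infty$-sum.
\end{abstract}
\maketitle

\section*{Introduction}
Our aim is to show that the isomorphism between the spaces of Lipschitz functions over $\zet^n$ and over $\Rea^n$, together with its version for Carnot groups, can be obtained from three operators, each given by a one-line formula. The first stores a sequence of functions on the group in a single function on the lattice. The second reads the sequence back. The third interpolates between lattice points.

\subsection*{Spaces of Lipschitz functions}
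For a metric space $M$ with a base point $0$, let $\Lip_0(M)$ be the Banach space of Lipschitz functions $f:M\to\Rea$ with $f(0)=0$, normed by the Lipschitz constant. We prove the following main result of Candido, C\'uth and Doucha \cite{CCD}.

\begin{thm*}
The spaces $\Lip_0(\zet^n)$ and $\Lip_0(\Rea^n)$ are isomorphic for every $n\in\Nat$.

The same holds for $\Lip_0(\Gamma)$ and $\Lip_0(G)$ whenever $\Gamma$ is a finitely generated torsion-free nilpotent group whose Mal'cev closure $G$ is a Carnot group. Here $\Gamma$ carries a word metric and $G$ its Carnot--Carath\'eodory distance.
\end{thm*}

The original proof combines an ultrafilter argument, the extension theorem of Lee and Naor \cite{LN}, a decomposition of Kalton \cite{Kal}, and several rounds of Pe\l czy\'nski's method. The result was extended to nets in doubling self-similar spaces in \cite[Corollary 5.11]{AACD}, where the extension theorem is reproved along the lines of \cite{BDS}. Aliaga \cite{A25} extended it to non-porous subsets of Carnot groups; see also his lecture notes \cite{A26}. These proofs share two steps. They complement a sum of Lipschitz spaces over pieces of the lattice, which calls for uniformly bounded extension operators from the pieces. They also need to know that $\Lip_0(G)$ is isomorphic to its $\ell_\infty$-sum, by Kaufmann's theorem \cite{Kau} or an analogue of it.

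We omit both steps. We place rescaled functions on disjoint, increasingly wide annuli and simply cut them off. This loses information on every annulus, so it gives no complemented copy of the Lipschitz space over any piece. However, the loss disappears in the ultrafilter limit, and we obtain at once a complemented copy of the whole $\ell_\infty$-sum of $\Lip_0(G)$ in $\Lip_0(\Gamma)$. The only extension still needed is from $\Gamma$ to $G$, and it takes place at a single scale.

The devices themselves are known. The ultrafilter limit comes from \cite[Lemma 1.3]{CCD}, and the logarithmic cut-offs come from \cite[Section 4]{Kal}; we estimate them as in \cite[Section 3]{AACD}. The simplification lies in letting the former undo the latter.

\subsection*{Preliminaries and notations}
All metrics are denoted by $d$, and we write $|x|=d(x,0)$ and $t^+=\max\{t,0\}$. A subset $N$ of $M$ is a \emph{net} if it is $\varepsilon$-separated for some $\varepsilon>0$ and $d(\cdot,N)$ is bounded on $M$. The space $M$ is \emph{doubling} if each ball can be covered by a fixed number of balls of half the radius. In that case the size of an $s$-separated subset of a ball of radius $Cs$ is bounded in terms of $C$ and $M$ only.

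For Banach spaces, $X\simeq Y$ means that $X$ and $Y$ are isomorphic, and $\ell_\infty(X)$ is the space of bounded sequences in $X$. We write $X\complemented Y$ if there are bounded linear operators $T:X\to Y$ and $S:Y\to X$ with $ST=\Id$, or equivalently if $Y\simeq X\oplus V$ for some $V$. For $0\in N\subset M$, an \emph{extension operator} is a bounded linear map $E:\Lip_0(N)\to\Lip_0(M)$ with $(Eg)|_N=g$ for all $g$. Its existence implies $\Lip_0(N)\complemented\Lip_0(M)$.

From Pe\l czy\'nski's method \cite{Pel} we need only one shift.

\begin{fact}\label{fact:shift}
If $\ell_\infty(X)\complemented Y\complemented X$, then $X\simeq Y$.
\end{fact}
\begin{proof}
Write $X\simeq K\oplus Y$. Then $\ell_\infty(K)\complemented\ell_\infty(X)\complemented Y$, say $Y\simeq\ell_\infty(K)\oplus V$. Hence $X\simeq K\oplus\ell_\infty(K)\oplus V\simeq\ell_\infty(K)\oplus V\simeq Y$.
\end{proof}

Section~\ref{sec:key} contains the whole argument, and Section~\ref{sec:groups} checks that lattices in Carnot groups satisfy its hypotheses. The later sections are not needed for the theorem above. They show that the same Key Lemma gives the abstract isomorphism theorem of \cite{CCD}, with fewer assumptions, and the results on Banach spaces announced in the introduction of that paper.

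\section{Key Lemma and isomorphisms for nets}\label{sec:key}

\subsection{Key Lemma}
The example to keep in mind is $M=\Rea^n$ and $N=\zet^n$, with $u_j(a)=a/r_j$ and $v_j(x)=\floor{r_jx}$ (coordinatewise), where $r_j\to\infty$.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $M$, $N$ be pointed metric spaces, let $L\geq1$, and let $(r_j)$ be positive numbers tending to $\infty$ or to $0$. Suppose that $u_j:N\to M$ and $v_j:M\to N$ preserve the base points, that $u_j$ is $(1/r_j)$-Lipschitz, and that for all $x,y\in M$
\begin{equation}\label{eq:hyp}
u_j(v_jx)\to x\qquad\text{and}\qquad\limsup_{j}\frac{d(v_jx,v_jy)}{r_j}\leq L\,d(x,y).
\end{equation}
Then $\ell_\infty(\Lip_0(M))\complemented\Lip_0(N)$.
\end{lemma}
\begin{proof}
After passing to a subsequence and relabelling, the intervals $(e^{-j}r_j,e^jr_j)$, $j\geq 1$, are pairwise disjoint. So at each point of $N$ at most one of the functions
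\[
\chi_j(a):=\Big(1-\frac1j\Big|\log\frac{|a|}{r_j}\Big|\Big)^+,\qquad\chi_j(0):=0,
\]
is nonzero. Split $\Nat$ into infinite sets $J_1,J_2,\dots$ and fix a non-principal ultrafilter $\U_k$ on each $J_k$. For $f=(f_k)\in\ell_\infty(\Lip_0(M))$ and $g\in\Lip_0(N)$ put
\[
Tf(a):=\sum_k\sum_{j\in J_k}\chi_j(a)\,r_jf_k(u_ja),\qquad
(Sg)_k(x):=\lim_{j,\,\U_k}\frac{g(v_jx)}{r_j}.
\]
By the inequality in \eqref{eq:hyp}, the limits are finite (take $y=0$) and $S$ is a linear operator into $\ell_\infty(\Lip_0(M))$ with $\|S\|\leq L$.

To bound $T$, let $\|f\|\leq1$. Each summand has the form $\chi_jh$, where $h$ is $1$-Lipschitz and $h(0)=0$. For $0<|b|\leq|a|$ we have
\begin{align*}
|\chi_j(a)h(a)-\chi_j(b)h(b)|&\leq|h(a)-h(b)|+|h(b)|\,|\chi_j(a)-\chi_j(b)|\\
&\leq d(a,b)+|b|\log\frac{|a|}{|b|}\leq d(a,b)+|a|-|b|\leq2d(a,b),
\end{align*}
and the resulting bound is trivial for $b=0$. At most two summands contribute to $Tf(a)-Tf(b)$, so $\|T\|\leq4$.

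Finally, fix $x\neq0$. Since $|u_jv_jx|\leq|v_jx|/r_j$, condition \eqref{eq:hyp} shows that $|v_jx|/r_j$ eventually lies between $|x|/2$ and $2L|x|$. Hence $\chi_j(v_jx)\to1$. For large $j\in J_k$ all the other cut-offs therefore vanish at $v_jx$, and
\[
\frac{Tf(v_jx)}{r_j}=\chi_j(v_jx)\,f_k(u_jv_jx)\longrightarrow f_k(x).
\]
Thus $ST=\Id$.
\end{proof}

\subsection{Nets}
For the opposite complementation we use a partition of unity.

\begin{lemma}\label{lem:net}
If $N\ni0$ is a net in a doubling metric space $M$, then there is an extension operator $E:\Lip_0(N)\to\Lip_0(M)$.
\end{lemma}
\begin{proof}
Rescale the metric so that $N$ is $1$-separated. Put $R:=1+\sup_xd(x,N)$ and let $m$ bound the number of points of $N$ in a ball of radius $R$. Define
\[
w_a(x):=\big(1+d(x,N)-d(x,a)\big)^+,\qquad W:=\sum_{a\in N}w_a,\qquad Eg:=\frac1W\sum_{a\in N}g(a)w_a.
\]
Each $w_a$ is $2$-Lipschitz, takes values in $[0,1]$ and vanishes outside $B(a,R)$. A point $a\in N$ nearest to $x$ has $w_a(x)=1$, so $W\geq1$. If $x\in N$, then $w_a(x)=0$ for $a\neq x$, so $Eg$ extends $g$.

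Let $\|g\|\leq1$, $x,y\in M$ and $t:=d(x,y)$. Since $\sum_aw_a(y)(g(a)-Eg(y))=0$,
\begin{equation}\label{eq:identity}
W(x)\big(Eg(x)-Eg(y)\big)=\sum_{a}\big(w_a(x)-w_a(y)\big)\big(g(a)-Eg(y)\big).
\end{equation}
At most $2m$ terms are nonzero, and in each of them $d(a,y)\leq R+t$. As $Eg(y)$ is an average of values of $g$ on $N\cap B(y,R)$, each term has modulus at most $\min\{2t,1\}(2R+t)\leq(4R+1)t$. Hence $\|E\|\leq2m(4R+1)$.
\end{proof}

\begin{thm}\label{thm:nets}
Let $M$ be a pointed doubling metric space with a bijection $\delta:M\to M$ that fixes $0$ and multiplies all distances by some $\lambda>1$. Then $\Lip_0(N)\simeq\Lip_0(M)$ for every net $N\ni0$ in $M$. In particular, $\Lip_0(\zet^n)\simeq\Lip_0(\Rea^n)$.
\end{thm}
\begin{proof}
Choose $\pi:M\to N$ with $\pi(0)=0$ and $C:=\sup_xd(x,\pi x)<\infty$. Put $r_j:=\lambda^j$, $u_j:=\delta^{-j}|_N$ and $v_j:=\pi\circ\delta^j$. Then
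\[
d(u_jv_jx,x)\leq C/r_j\qquad\text{and}\qquad d(v_jx,v_jy)\leq r_jd(x,y)+2C.
\]
Lemmas~\ref{lem:key} and~\ref{lem:net} give $\ell_\infty(\Lip_0(M))\complemented\Lip_0(N)\complemented\Lip_0(M)$, and Fact~\ref{fact:shift} applies.
\end{proof}

\begin{remark}
For $\Rea^n$ with the $\ell_1$-norm, Lemma~\ref{lem:net} can be replaced by the formula $Eg(x)=\int_{[0,1)^n}g(\floor{x+t})\,dt$, which is the coordinatewise affine interpolation of \cite{LP}. It has norm one because $\int_0^1|\floor{s+t}-\floor{s'+t}|\,dt=|s-s'|$. All other constants in the proof are absolute, so for this norm the distortion of the isomorphism is bounded independently of $n$.
\end{remark}

\section{Lipschitz spaces over lattices in Carnot groups}\label{sec:groups}

We use only the basic properties of the Carnot--Carath\'eodory distance $d$ on a Carnot group $G$, see \cite{LD}. It is left-invariant and geodesic, it induces the topology of $G$, and its closed balls are compact. For every $\lambda>0$ there is an automorphism of $G$, called a dilation, that multiplies $d$ by $\lambda$. The base point is the identity $e$. By the definition of the Mal'cev closure, $\Gamma$ is a discrete cocompact subgroup of it. The next statement therefore completes the proof of the theorem from the Introduction.

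\begin{thm}\label{thm:carnot}
Let $\Gamma$ be a discrete cocompact subgroup of a Carnot group $(G,d)$, and equip $\Gamma$ with a word metric. Then $\Lip_0(\Gamma)\simeq\Lip_0(G)$.
\end{thm}
\begin{proof}
Finitely many balls of radius $1/2$ cover $B(e,1)$, so translations and dilations show that $G$ is doubling. By discreteness and left-invariance, $\Gamma$ is $\varepsilon$-separated for some $\varepsilon>0$. By cocompactness, every point of $G$ is within some fixed distance $C$ of $\Gamma$. Hence Theorem~\ref{thm:nets} gives $\Lip_0(\Gamma,d)\simeq\Lip_0(G)$.

It remains to recall the Milnor--\v Svarc argument that $d$ is bi-Lipschitz equivalent on $\Gamma$ to one, and hence to every, word metric. The set $\Sigma:=\Gamma\cap B(e,2C+1)$ is finite and symmetric. Given distinct $a,b\in\Gamma$, cut a geodesic from $a$ to $b$ into $\lceil d(a,b)\rceil$ arcs of length at most $1$, and replace each interior division point by a point of $\Gamma$ within distance $C$. Consecutive points then differ by an element of $\Sigma$. So $\Sigma$ generates $\Gamma$ and its word metric satisfies $d_\Sigma\leq(1+1/\varepsilon)d$. The triangle inequality gives $d\leq(2C+1)d_\Sigma$.
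\end{proof}

\section{Lipschitz spaces over good pairs}\label{sec:pairs}

The following notion is from \cite[Definition 1.2]{CCD}, with the constants normalized.

\begin{defin}
Pointed metric spaces $(N,M)$ form a \emph{good pair} if there are $L\geq1$, numbers $r_j>0$ and base-point preserving maps $u_j:N\to M$ such that
\[
\frac{d(a,b)}{Lr_j}\leq d(u_ja,u_jb)\leq\frac{d(a,b)}{r_j},\qquad a,b\in N,
\]
and for every $x\in M$ there are points $v_jx\in N$ with $u_j(v_jx)\to x$. We always take $v_j0=0$.
\end{defin}

In \cite[Theorem 1.15]{CCD} the next result is proved under the further assumptions that $M$ is homogeneous and that $N$ is a subset of $M$ which is either homogeneous and unbounded, or uniformly discrete and closed under an expanding similarity.

\begin{thm}\label{thm:pairs}
If $(N,M)$ is a good pair and $M$ is doubling, then $\Lip_0(N)\simeq\Lip_0(M)$.
\end{thm}

Now $N$ need not be a net, so we let the scale in Lemma~\ref{lem:net} vary, following Whitney \cite{Wh}. The resulting statement is a special case of \cite{LN}; see also \cite{BDS}.

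\begin{lemma}\label{lem:whitney}
If $M$ is doubling and $0\in F\subset M$, then there is an extension operator $E:\Lip_0(F)\to\Lip_0(M)$.
\end{lemma}
\begin{proof}
We may assume that $F$ is closed. Put $\rho:=d(\cdot,F)$. Let $Z\subset M\setminus F$ be maximal such that $d(z,z')\geq\frac14\min\{\rho(z),\rho(z')\}$ for distinct $z,z'\in Z$, and pick $a_z\in F$ with $d(z,a_z)\leq2\rho(z)$. The functions $w_z(x):=(\rho(x)-2d(x,z))^+$ are $3$-Lipschitz and satisfy $0\leq w_z\leq\rho$. By maximality, $W:=\sum_zw_z\geq\rho/2$.

If $w_z(x)>0$, then $d(x,z)<\rho(x)/2$, so $\rho(x)/2<\rho(z)<3\rho(x)/2$ and $d(x,a_z)\leq4\rho(x)$. For fixed $x$ these points $z$ are $\rho(x)/8$-separated, so their number is at most some $m$ depending only on $M$.

Put $Eg:=g$ on $F$ and $Eg:=W^{-1}\sum_zg(a_z)w_z$ off $F$. Let $\|g\|\leq1$, $x\notin F$, $\rho(y)\leq\rho(x)$ and $t:=d(x,y)$. Identity \eqref{eq:identity} holds with $w_z$ and $g(a_z)$ in place of $w_a$ and $g(a)$, also when $y\in F$. It has at most $2m$ nonzero terms, and in each of them $d(a_z,y)\leq4\rho(x)+t$. As $Eg(y)$ is an average of values of $g$ on $F\cap B(y,4\rho(x))$, each term has modulus at most $\min\{3t,\rho(x)\}(8\rho(x)+t)\leq25\rho(x)t$. Dividing by $W(x)$ gives $\|E\|\leq100m$.
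\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We may assume that $r_j\to r\in[0,\infty]$. If $r\in\{0,\infty\}$, the Key Lemma applies, since $d(v_jx,v_jy)/r_j\leq Ld(u_jv_jx,u_jv_jy)\to Ld(x,y)$. Lemma~\ref{lem:whitney} with $F=u_1(N)$ gives $\Lip_0(N)\complemented\Lip_0(M)$, and we conclude by Fact~\ref{fact:shift}.

Let $0<r<\infty$. Bounded subsets of $M$, and hence of $N$, are totally bounded. So for a non-principal ultrafilter $\U$, the formula $u(a):=\lim_\U u_j(a)$ defines a bi-Lipschitz embedding of $N$ into the completion of $M$. Given $x\in M$ and $\eta>0$, the sequence $(v_jx)$ is bounded, so some $a\in N$ satisfies $\lim_\U d(a,v_jx)\leq\eta$. Then $d(u(a),x)\leq\eta/r$. Thus $u$ has dense range, and composition with $u$ is the required isomorphism.
\end{proof}

\section{Lipschitz spaces over Banach spaces}\label{sec:banach}

Here linear projections take the place of extension operators.

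\begin{prop}\label{prop:banach}
Let $X$, $Y$ be Banach spaces and let $X_j\subset X$ be closed subspaces with $d(x,X_j)\to0$ for every $x\in X$. Suppose that there are uniformly bounded operators $A_j:X_j\to Y$ and $B_j:Y\to X_j$ with $B_jA_j=\Id$. Then
\[
\ell_\infty(\Lip_0(X))\complemented\bigoplus_{\ell_\infty}\Lip_0(X_j)\complemented\Lip_0(Y).
\]
In particular, if $Y=X$, then $\Lip_0(X)\simeq\bigoplus_{\ell_\infty}\Lip_0(X_j)$.
\end{prop}
\begin{proof}
Glue disjoint copies of the spaces $X_j$ at their origins, with $d(a,b)=\|a\|+\|b\|$ for points of different copies. The resulting space $N$ satisfies $\Lip_0(N)=\bigoplus_{\ell_\infty}\Lip_0(X_j)$, and the natural map $q:N\to X$ is $1$-Lipschitz. For $x\in X$ choose $x_j\in X_j$ with $x_j\to x$, taking $x_j=0$ if $x=0$. The Key Lemma with $r_j=j$, $u_j=q/j$ and $v_jx=jx_j$ (in the $j$-th copy) gives the first relation.

Composition with $B_j$ and $A_j$ shows that $\bigoplus_{\ell_\infty}\Lip_0(X_j)\complemented\ell_\infty(\Lip_0(Y))$. The Key Lemma with $u_jy=y/j$ and $v_jy=jy$ gives $\ell_\infty(\Lip_0(Y))\complemented\Lip_0(Y)$. The last assertion follows from Fact~\ref{fact:shift}.
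\end{proof}

\begin{thm}[{\cite[Section 3]{CCD}}]\leavevmode
\begin{enumerate}[(a)]
\item If $1\leq p\leq\infty$ and $X$, $Y$ are separable infinite-dimensional $\mathcal L_p$-spaces, then $\Lip_0(X)\simeq\Lip_0(Y)$. This applies to $\ell_p$ and $L_p$ for $p<\infty$, and to $c_0$ for $p=\infty$.
\item Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and increasing, with $\Phi(0)=0$ and $\sup_{t>0}\Phi(2t)/\Phi(t)<\infty$. If $\alpha_j>0$ and $\alpha_j\to0$, then the corresponding Orlicz spaces satisfy $\Lip_0(L_\Phi(\Rea))\simeq\bigoplus_{\ell_\infty}\Lip_0(\ell_{\alpha_j\Phi})$.
\item For $1<p<\infty$ we have $\Lip_0(L_p)\simeq\bigoplus_{\ell_\infty}\Lip_0(X_j)$ for some spaces $X_j\simeq\ell_2$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By \cite[Theorem III]{LR}, a separable $\mathcal L_p$-space is the closure of an increasing union of uniformly complemented finite-dimensional subspaces which are uniformly isomorphic to spaces $\ell_p^n$. So Proposition~\ref{prop:banach} applies to $(X,Y)$ and to $(Y,X)$, and we use Fact~\ref{fact:shift}.

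(b) Let $X_j\subset L_\Phi(\Rea)$ consist of the functions that are constant on each interval $[k\alpha_j,(k+1)\alpha_j)$, $k\in\zet$. It is isometric to $\ell_{\alpha_j\Phi}$, and averaging is a norm-one projection onto it by Jensen's inequality. We have $d(f,X_j)\to0$ for continuous compactly supported $f$, and such functions are dense by the growth condition on $\Phi$. Apply Proposition~\ref{prop:banach} with $X=Y=L_\Phi(\Rea)$.

(c) Let $\Phi(t)=t^2$ for $t\leq1$ and $\Phi(t)=2t^p-1$ for $t\geq1$. Then $L_p\simeq L_\Phi(\Rea)$ by \cite[Theorem 8.6]{JMST}, and $\ell_{\alpha\Phi}\simeq\ell_2$ for every $\alpha>0$. Apply (b).
\end{proof}

\section{A question}

The doubling condition enters Theorem~\ref{thm:nets} only through Lemma~\ref{lem:net}. Its proof therefore also gives $\Lip_0(X)\complemented\Lip_0(N)$ for a net $N$ in any Banach space $X$, a theorem of Aliaga and Medina \cite{AM}. As they observe, \cite[Question 3]{CCD} then reduces to the following, which to our knowledge is open.

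\begin{question}
Does $\Lip_0(N)\complemented\Lip_0(X)$ hold for every net $N$ in a separable Banach space $X$?
\end{question}

By an example of Naor \cite{Naor}, Lemma~\ref{lem:net} does not extend to all Banach spaces.

\begin{thebibliography}{99}
\bibitem{AACD} F. Albiac, J. L. Ansorena, M. C\'uth and M. Doucha, \emph{Lipschitz free spaces isomorphic to their infinite sums and geometric applications}, Trans. Amer. Math. Soc. 374 (2021), 7281--7312; arXiv:2005.06555.
\bibitem{A25} R. J. Aliaga, \emph{Lipschitz spaces over non-porous sets}, arXiv:2507.12119.
\bibitem{A26} R. J. Aliaga, \emph{Isomorphisms between Lipschitz and Lipschitz-free spaces}, arXiv:2612.39652.
\bibitem{AM} R. J. Aliaga and R. Medina, \emph{Lipschitz extension and Lipschitz-free spaces over nets in normed spaces}, arXiv:2601.03131.
\bibitem{BDS} E. Bru\`e, S. Di Marino and F. Stra, \emph{Linear Lipschitz and $C^1$ extension operators through random projection}, J. Funct. Anal. 280 (2021), 108868.
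\bibitem{CCD} L. Candido, M. C\'uth and M. Doucha, \emph{Isomorphisms between spaces of Lipschitz functions}, J. Funct. Anal. 277 (2019), 2697--2727; arXiv:1809.09957.
\bibitem{JMST} W. B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. 19 (1979), no. 217.
\bibitem{Kal} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.
\bibitem{Kau} P. L. Kaufmann, \emph{Products of Lipschitz-free spaces and applications}, Studia Math. 226 (2015), 213--227.
\bibitem{LP} G. Lancien and E. Perneck\'a, \emph{Approximation properties and Schauder decompositions in Lipschitz-free spaces}, J. Funct. Anal. 264 (2013), 2323--2334.
\bibitem{LD} E. Le Donne, \emph{A primer on Carnot groups}, Anal. Geom. Metr. Spaces 5 (2017), 116--137.
\bibitem{LN} J. R. Lee and A. Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. 160 (2005), 59--95.
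\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. 7 (1969), 325--349.
\bibitem{Naor} A. Naor, \emph{Uniform nonextendability from nets}, C. R. Math. Acad. Sci. Paris 353 (2015), 991--994.
\bibitem{Pel} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960), 209--228.
\bibitem{Wh} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.
\end{thebibliography}

\end{document}
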